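\documentclass[reqno,11pt]{amsart}
\usepackage[linktocpage]{hyperref}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}

\title[Lindqvist's Conjecture for $p$ Close to One]
{Lindqvist's Conjecture Holds in Every Dimension for $p$ Close to One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lindqvist conjectured that, among convex domains in~$\R^d$, the ball maximizes the power concavity exponent of the first Dirichlet eigenfunction of the $p$-Laplacian. The conjecture is proved for all~$d \geq 3$ and~$1<p \leq 1+d^{-k}$, where~$k$ is an absolute constant, and balls are shown to be the only maximizers. The domain is not assumed to be smooth, symmetric or close to a ball.
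\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{secintro}
{\em Concavity principles} describe how the convexity of a domain is inherited by the solutions of an elliptic equation. A central example is the first Dirichlet eigenfunction of the $p$-Laplacian. Given~$1<p<\infty$ and a bounded open convex set~$\Omega \subset \R^d$, this is the positive solution, unique up to a factor, of
\[ -\Div \big( |\nabla u|^{p-2}\, \nabla u \big) = \lambda_p(\Omega)\, u^{p-1} \quad \text{in~$\Omega$}\:, \qquad u=0 \quad \text{on~$\partial \Omega$}\:. \]
Its logarithm is concave, as shown by Brascamp and Lieb~\cite{BL} for~$p=2$ and by Sakaguchi~\cite{Sak} for general~$p$. How much more is true is measured by the {\em concavity exponent}
\[ \alpha_p(\Omega) := \sup \Big( \{0\} \cup \big\{ \beta>0 \:\big|\: u^\beta \text{ is concave in } \Omega \big\} \Big) \:, \]
which is invariant under similarities. Lindqvist~\cite{Lin94} conjectured that it is largest for a ball~$B$,
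\begin{equation} \label{conj}
\alpha_p(\Omega) \leq \alpha_p(B) \:.
\end{equation}
Our aim is to prove this inequality in every dimension for a range of exponents~$p$.

We begin with what is known, following the account in~\cite[Section~1]{Squ}. In the plane, Gallo and Moraschi~\cite{GM} proved~\eqref{conj} for all~$p$, the disk being the only maximizer. They compare two eigenfunctions at points with the same logarithmic gradient. Their argument uses that a symmetric $2 \times 2$-matrix is determined by its trace and its action on one vector, which has no counterpart if~$d \geq 3$. Squassina~\cite[Theorem~6.1]{Squ} showed for all~$d$ and~$p$ that the ball is a strict {\em local} maximizer, in a Hausdorff neighborhood depending on~$d$ and~$p$. For~$p=2$ he also obtained global comparisons under additional hypotheses, in particular for centrally symmetric domains with an irreducible symmetry group in dimensions three and four~\cite[Theorem~1.2]{Squ}. To our knowledge, there has been no pair~$(d,p)$ with~$d \geq 3$ for which~\eqref{conj} was known for all convex domains.

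\begin{Thm} \label{thmmain}
There is an absolute constant~$k$ with the following property. If
\[ d \geq 3 \qquad \text{and} \qquad 1 < p \leq 1 + d^{-k} \:, \]
then every bounded open convex set~$\Omega \subset \R^d$ satisfies~$\alpha_p(\Omega) \leq \alpha_p(B)$. Equality holds only if~$\Omega$ is a ball.
\end{Thm}
\noindent
This settles the conjecture only in the stated range of~$p$. In particular, the Laplacian is not covered.

As~$p \searrow 1$, the eigenvalue tends to the Cheeger constant~\cite{KF}, and this limit guides the proof. However, the theorem does not follow from the local result by passing to the limit. The neighborhood in~\cite{Squ} depends on~$p$, the domains may become arbitrarily elongated, and~$1-\alpha_p(B)$ is exponentially small (see Lemma~\ref{lemmaball}).

The method can be outlined as follows. We scale all domains to have eigenvalue one and set~$w=-\log u$. For the ball, the concavity inequality is saturated on a sphere of some radius~$\rho_0$, on which~$|\nabla w|$ has a constant value~$r$. This is the {\em critical sphere} of~\cite{Squ}. Assuming that~$\alpha_p(\Omega) \geq \alpha_p(B)$, we match logarithmic gradients as in~\cite{GM} and consider the
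\[ \text{\em critical hypersurface} \qquad \Sigma := \big\{ x \in \Omega \:\big|\: |\nabla w(x)| = r \big\} \:. \]
It carries two unit vector fields, its normal~$N$ and the field~$\nu = \nabla w/r$. Concavity implies that the ``mean curvature'' formed with~$\nu$ is at most that of the critical sphere. The key point is that the gap in this inequality also bounds~$|N-\nu|^2$, with a small factor~$p-1$. As a consequence, the Minkowski integral formulas can be used with~$\nu$ in place of~$N$. They show that, unless~$\Sigma$ is a sphere, it encloses more volume per unit area than the critical sphere. For~$p$ close to one, this is incompatible with the eigenvalue being one. The two Minkowski formulas are combined as in the classical proof that convex hypersurfaces of constant mean curvature are spheres~\cite{Hsi}. The first of them was applied under an upper bound on the mean curvature in~\cite{PP}.

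Section~\ref{secprelim} collects the background material and analyzes the ball. In Section~\ref{seccrit} the curvature estimates and integral formulas on~$\Sigma$ are derived. Section~\ref{secapriori} bounds the diameter of~$\Omega$ and shows that~$\Sigma$ is star-shaped. Theorem~\ref{thmmain} is proved in Section~\ref{secproof}, which ends with remarks on the scope of the method.

\section{Preliminaries} \label{secprelim}
Throughout, $d \geq 3$, and we set
\[ n := d-1 \qquad \text{and} \qquad \sigma := p-1 \leq \frac{1}{16\, d^2} \:. \]
The letter~$C$ denotes a positive number, possibly changing from line to line, which is at most~$d^j$ with an absolute exponent~$j$. The same applies to the constants implicit in~$O(\cdot)$. The phrase {\em for small~$\sigma$} means for~$\sigma \leq d^{-k}$ with a sufficiently large absolute constant~$k$. We write~$|\cdot|$ for both volume and area. Mean curvature is the sum of the principal curvatures, positive on spheres.

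\subsection{The First Eigenfunction}
We use the following standard facts. The first eigenvalue is the minimum of the Rayleigh quotient and is simple~\cite{Lin90}. On a bounded convex domain, the positive eigenfunction lies in~$C^0(\overline{\Omega}) \cap C^1(\Omega)$ and vanishes on~$\partial \Omega$, and its gradient is locally H\"older continuous~\cite{DB, Tol}. Near points with~$\nabla u \neq 0$ the equation is uniformly elliptic and analytic, so that~$u$ is real analytic there~\cite{Mor}.

By scaling we arrange that~$\lambda_p(\Omega)=1$ and~$\max u = 1$. Thus
\begin{equation} \label{rayleigh}
\int_\Omega |\varphi|^p \leq \int_\Omega |\nabla \varphi|^p \qquad \text{for all~$\varphi \in W^{1,p}_0(\Omega)$}\:.
\end{equation}
The function~$w := -\log u \geq 0$ tends to infinity at~$\partial \Omega$ and is a weak solution of
\begin{equation} \label{weq}
\Div \big( |\nabla w|^{p-2}\, \nabla w \big) = 1 + \sigma\, |\nabla w|^p \:.
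\end{equation}
At points where~$\nabla w \neq 0$, this equation reads
\begin{equation} \label{weq2}
\Delta w + (\sigma-1)\, D^2 w(\nu, \nu) = |\nabla w|^{2-p} + \sigma\, |\nabla w|^2 \:, \qquad \nu := \frac{\nabla w}{|\nabla w|} \:.
\end{equation}

\subsection{Three Facts on Convex Sets}
Let~$E \subset \R^d$ be bounded, open and convex.
\begin{itemize}
\item[(C1)] If~$E$ has width at least~$W$ in every direction, then its centroid has distance at least~$W/(d+1)$ from~$\partial E$ (see~\cite{BF}).
\item[(C2)] Surface area is monotone under inclusion of convex sets (see~\cite{BF}). By the coarea formula, it follows that for~$0 \leq t_1<t_2$,
\[ \big| \{ x \in E \,|\, t_1 < \dist(x, \partial E) < t_2 \} \big| \leq (t_2-t_1)\, |\partial E| \:. \]
\item[(C3)] Every~$f \in H^1(E)$ with mean zero satisfies the Payne--Weinberger inequality (see~\cite{PW, Beb})
\[ \int_E f^2 \leq \frac{(\diam E)^2}{\pi^2} \int_E |\nabla f|^2 \:. \]
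\end{itemize}

\subsection{The Critical Sphere of the Ball}
Let~$B_R$ be the ball centered at the origin with~$\lambda_p(B_R)=1$. By simplicity, its eigenfunction is radial; we denote it by~$U(|x|)$. Inserting~$\varphi = R-|x|$ into~\eqref{rayleigh} and using Jensen's inequality gives~$R \leq d+1$. The radial equation
\[ \rho^n\, |U'|^{p-2}\, U'(\rho) = -\int_0^\rho t^n\, U(t)^{p-1}\, dt \]
shows that~$U'<0$ on~$(0,R]$. Hence~$q := -U'/U$ is positive and smooth on~$(0,R)$, tends to zero as~$\rho \searrow 0$ and to infinity as~$\rho \nearrow R$. Equation~\eqref{weq} becomes
\begin{equation} \label{qeq}
\big( \rho^n q^\sigma \big)' = \rho^n \big( 1 + \sigma q^p \big) \:, \qquad \text{or equivalently} \qquad
F := \frac{q'}{q^2} = 1 + \frac{1 - n q^\sigma/\rho}{\sigma q^p} \:.
\end{equation}

\begin{Lemma} \label{lemmaball}
The function~$F$ attains its minimum at some~$\rho_0 \in (0,R)$. Setting
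\[ \alpha := F(\rho_0)\:, \qquad r := q(\rho_0) \qquad \text{and} \qquad H_0 := \frac{n}{\rho_0} \:, \]
one has~$\alpha_p(B) = \alpha$ and
\begin{equation} \label{ballest}
H_0 \leq 1 - \frac{1}{2d}\:, \qquad r \geq e^{\frac{1}{2d\sigma}} \:, \qquad
\frac{1}{2} \leq 1 - \frac{1}{\sigma r} \leq \alpha < 1 \:, \qquad \frac{1}{\alpha r} \leq \sigma \:.
\end{equation}
\end{Lemma}
\begin{proof}
Let~$\rho_1$ be the first point where~$q=1$. Integrating~\eqref{qeq} gives~$q^\sigma \leq p \rho/d$ on~$(0,\rho_1]$. Therefore~$\rho_1 \geq d/p$. Since~$pn/d \leq 1-1/(2d)$, we also find that~$F>1$ on~$(0,\rho_1]$. As~$\rho \nearrow R$, the function~$F$ tends to one from below. Hence it has a minimum~$\alpha<1$ at a point~$\rho_0 \in (\rho_1, R)$, and~$H_0 \leq pn/d \leq 1-1/(2d)$.

The inequality~$F(\rho_0)<1$ means that~$H_0\, r^\sigma>1$. Thus
\[ r \geq \Big( 1 - \frac{1}{2d} \Big)^{-\frac{1}{\sigma}} \geq e^{\frac{1}{2d\sigma}} \geq \frac{1}{8 d^2 \sigma^2} \geq \frac{2}{\sigma} \:. \]
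Moreover, \eqref{qeq} gives~$\alpha \geq 1 - H_0/(\sigma r)$. The remaining bounds in~\eqref{ballest} follow.

Finally, $(U^\beta)'' = \beta\, U^\beta q^2\, (\beta - F)$. A decreasing radial function is concave if and only if its profile is concave. Hence~$\alpha_p(B)=\min F$.
\end{proof}
\noindent
The numbers~$\alpha$, $r$, $\rho_0$ and~$H_0$ are fixed from now on. Note that~$n \leq \rho_0 \leq d+1$.

\section{The Critical Hypersurface} \label{seccrit}
Concavity of~$u^\beta$ is preserved when~$\beta$ is decreased, and also under limits in~$\beta$. Therefore, the inequality~$\alpha_p(\Omega) \geq \alpha_p(B)$ implies that
\begin{equation} \label{assume}
u^\alpha \quad \text{is concave in~$\Omega$} \:.
\end{equation}
{\em We assume~\eqref{assume} for the rest of the paper.} Our task is to deduce that, for small~$\sigma$, the domain~$\Omega$ is a ball.

\subsection{Pointwise Estimates}
By~\eqref{assume}, the function~$w$ is convex. We introduce the sets
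\[ K := \big\{ x \in \Omega \:\big|\: |\nabla w(x)| \leq r \big\} \qquad \text{and} \qquad
\Sigma := \big\{ x \in \Omega \:\big|\: |\nabla w(x)| = r \big\} \:. \]
Since~$\min w=0$, convexity gives~$w \leq |\nabla w|\, \diam \Omega$, so that~$K$ is a compact subset of~$\Omega$. Next, every tangent plane of~$u^\alpha$ is non-negative on~$\overline{\Omega}$. This means that~$\nabla w(y) \cdot (z-y) \leq 1/\alpha$ for all~$y \in \Omega$ and~$z \in \overline{\Omega}$. With the last inequality in~\eqref{ballest}, we obtain
\begin{gather}
\nu(y) \cdot (z-y) \leq \sigma \qquad \text{for all~$y \in \Sigma$ and~$z \in \overline{\Omega}$}\:, \label{support} \\
\big\{ y \in \Omega \:\big|\: \dist(y, \partial \Omega) \geq \sigma \big\} \subset K \:. \label{inner}
\end{gather}

On~$\Sigma$ we write~$A := D^2 w$ and~$a := \nu \cdot A \nu$. Differentiating~$u^\alpha = e^{-\alpha w}$ twice, we find
\begin{equation} \label{Mpos}
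A - \alpha r^2\, \nu \otimes \nu \geq 0 \:.
\end{equation}
In particular, $a \geq \alpha r^2>0$. Since~$\nabla |\nabla w| = A \nu$, the set~$\Sigma = \partial K$ is a smooth compact hypersurface with outer normal~$N = A\nu/|A \nu|$. We define
\[ S := \frac{1}{r} \Big( A - \frac{A \nu \otimes A \nu}{a} \Big) \:, \qquad H := \tr S \qquad \text{and} \qquad s := H_0 - H \:. \]
The symmetric matrix~$S$ is positive semi-definite by the Schwarz inequality for~$A$, and~$S \nu=0$. A vector~$X$ tangent to~$\Sigma$ is orthogonal to~$A \nu$, and thus
\begin{equation} \label{dnu}
d\nu(X) = \frac{1}{r}\, A X = S X \:.
\end{equation}
Hence~$S$ takes the role of the shape operator for the vector field~$\nu$.

\begin{Lemma} \label{lemmapoint}
At every point of~$\Sigma$,
\[ 0 \leq H \leq H_0 \qquad \text{and} \qquad |N - \nu|^2 \leq \sigma s \leq \sigma \:. \]
\end{Lemma}
\begin{proof}
Let~$T := \tr A - a \geq 0$ be the trace of~$A$ on~$\nu^\perp$, and set~$\mu := a - \alpha r^2 \geq 0$. Equation~\eqref{weq2} states that~$T + \sigma a = r^{2-p} + \sigma r^2$. The same equation holds for the ball at the radius~$\rho_0$, where~$T$ is replaced by~$r H_0$ and~$a$ by~$q'(\rho_0)=\alpha r^2$. Subtracting, we obtain
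\begin{equation} \label{Tmu}
T + \sigma \mu = r H_0 \:.
\end{equation}
We decompose~$A \nu = a \nu + b$ with~$b \perp \nu$. Then~$r H = T - |b|^2/a \leq T$, so that~\eqref{Tmu} yields
\[ s \geq \frac{\sigma \mu}{r} \geq 0 \:. \]
The Schwarz inequality for the form~\eqref{Mpos}, applied to~$\nu$ and a unit vector in~$\nu^\perp$, gives~$|b|^2 \leq \mu T$. Moreover, $|N-\nu|$ is at most the tangent~$|b|/a$ of the angle between the two vectors. Using~$T \leq r H_0 \leq r$ and~\eqref{ballest}, we conclude that
\[ |N-\nu|^2 \leq \frac{\mu T}{\alpha^2 r^4} \leq \frac{s}{\sigma\, \alpha^2 r^2} \leq \sigma s \:. \]
Finally, $H \geq 0$ implies that~$s \leq H_0 \leq 1$.
\end{proof}

\subsection{Minkowski Formulas with a Tilted Normal}
For~$\nu=N$, the next identities are the first two Minkowski formulas~\cite{Hsi}. They hold for any choice of the origin. We denote the Hilbert--Schmidt norm by~$|S|$ and set
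\[ \zeta := x - \rho_0\, \nu \qquad \text{on~$\Sigma$}\:. \]

\begin{Lemma} \label{lemmamink}
The following identities hold,
\begin{align}
\int_\Sigma \big( H\; x \cdot N - n\; \nu \cdot N \big) &= \int_\Sigma \zeta \cdot S\, (N-\nu) \:, \label{M1} \\
\int_\Sigma \Big( \big( H^2 - |S|^2 \big)\; x \cdot N - (n-1)\, H\; \nu \cdot N \Big) &= 2 \int_\Sigma \zeta \cdot \big( H S - S^2 \big) (N-\nu) \:. \label{M2}
\end{align}
\end{Lemma}
\begin{proof}
For~$\tau$ near zero, the mapping~$x \mapsto x + \tau \nu(x)$ embeds~$\Sigma$ as the boundary of a set of volume~$V(\tau)$. By~\eqref{dnu}, its differential is the restriction of~$I + \tau S$ to the tangent space. Therefore, the vector area element~$N\, dA$ is transformed to~$J\, (I+\tau S)^{-1} N\, dA$, where
\[ J := \det(I + \tau S) = 1 + \tau H + \frac{\tau^2}{2} \big( H^2 - |S|^2 \big) + \cdots \:. \]
The symmetric matrix~$Q := (I+\tau S)^{-1} - I$ annihilates~$\nu$. Hence the divergence theorem and the formula for the first variation of the volume give
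\[ (n+1)\, V(\tau) = \int_\Sigma J\, \Big( x \cdot N + \tau\; \nu \cdot N + \zeta \cdot Q\, (N-\nu) \Big) \:, \qquad
V'(\tau) = \int_\Sigma J\; \nu \cdot N \:. \]
Differentiating the first equation and comparing with the second, we obtain
\[ \int_\Sigma \Big( J'\, \big( x \cdot N + \tau\; \nu \cdot N \big) - n\, J\; \nu \cdot N \Big) = -\int_\Sigma \zeta \cdot (JQ)'\, (N-\nu) \:. \]
Since~$JQ = -\tau S + \tau^2 (S^2 - HS) + \cdots$, the terms of order zero and one in~$\tau$ are~\eqref{M1} and~\eqref{M2}.
\end{proof}

\subsection{A Rayleigh Inequality with Boundary Term}
The eigenvalue enters on~$K$ through the following form of Picone's inequality~\cite{AH}.

\begin{Lemma} \label{lemmapicone}
Every Lipschitz function~$v \geq 0$ on~$K$ satisfies
\[ \int_K v^p \leq \int_K |\nabla v|^p + r^\sigma \int_\Sigma v^p \:. \]
\end{Lemma}
\begin{proof}
The vector field~$Z := |\nabla w|^{p-2}\, \nabla w$ is continuous, and by~\eqref{weq} so is its distributional divergence. Hence the divergence theorem applies, giving
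\[ r^\sigma \int_\Sigma v^p \geq \int_\Sigma v^p\, Z \cdot N = \int_K \Big( v^p + \sigma\, v^p\, |\nabla w|^p + p\, v^{p-1}\, \nabla v \cdot Z \Big) \:. \]
By Young's inequality, the last integrand is at least~$v^p - |\nabla v|^p$.
\end{proof}

\section{A-Priori Control of the Geometry} \label{secapriori}
The error terms in Lemma~\ref{lemmamink} involve the position vector. In order to control them, we must rule out elongated domains.

\subsection{An Approximate Distance Function}
We transfer the curvature bound from~$\Sigma$ to convex hypersurfaces with the help of the infimal convolution
\begin{equation} \label{Ddef}
\Phi(x) := \min_{y \in \Omega} \Big( \frac{w(y)}{r} + |x-y| \Big) \:, \qquad x \in \R^d \:.
\end{equation}
The minimum exists because~$w$ tends to infinity at~$\partial \Omega$, and~$\Phi$ is convex. For~$x \in K$, the point~$y=x$ is a minimizer.

\begin{Lemma} \label{lemmaPhi}
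On~$\R^d \setminus K$, the function~$\Phi$ is smooth with~$|\nabla \Phi|=1$ and~$\Delta \Phi \leq H_0$. Moreover, if~$0 \in \overline{\Omega}$ and~$\Lambda \geq 1$, there is~$\Phi_0 \geq 0$ such that
\begin{equation} \label{Phiest}
0 \leq \Phi(x) - \Phi_0 - \dist(x, \Omega) \leq \eta := 4 \Lambda \sigma + \sigma \log \frac{1}{\sigma} \qquad \text{for all~$x \in B_\Lambda$}\:.
\end{equation}
\end{Lemma}
\begin{proof}
Let~$x \notin K$. A minimizer~$y$ in~\eqref{Ddef} is different from~$x$, and thus~$\nabla w(y) = r\, (x-y)/|x-y|$. In other words,
\[ y \in \Sigma \qquad \text{and} \qquad x = y + \tau\, \nu(y) \quad \text{with~$\tau>0$}\:. \]
At this point, the Hessian of the convex function being minimized is~$A/r + (I - \nu \otimes \nu)/\tau$. It is positive definite because~$A \geq 0$ and~$a>0$. Hence~$y$ is unique, and it depends smoothly on~$x$ by the implicit function theorem. It follows that~$\nabla \Phi(x) = \nu(y)$. By~\eqref{dnu},
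\[ dx = (I + \tau S)\, dy + \nu\, d\tau \qquad \text{and} \qquad d\nu = S\, dy \:. \]
Therefore~$D^2 \Phi = S\, (I+\tau S)^{-1}$, and~$\Delta \Phi \leq H \leq H_0$.

For the second claim, we choose a point~$z'$ where~$w$ is minimal on~$\Omega \cap \overline{B_{3 \Lambda}}$ and set~$\Phi_0 := w(z')/r$. Given~$x \in B_\Lambda$, let~$z$ be the nearest point of~$\overline{\Omega}$. Then~$|z| \leq \Lambda$ and~$|x-z| \leq \Lambda$. If~$x \notin K$, the inequality~\eqref{support} gives~$\tau = \nu(y) \cdot (x-y) \leq |x-z| + \sigma$. Thus in every case, \eqref{Ddef} has a minimizer in~$\overline{B_{3\Lambda}}$, proving the lower bound. For the upper bound we test with~$y = (1-\sigma) z + \sigma z'$. Then~$|y-z| \leq 4 \Lambda \sigma$, and~$u(y)^\alpha \geq \sigma\, u(z')^\alpha$ by concavity. In view of~\eqref{ballest}, this implies that~$w(y)/r \leq \Phi_0 + \sigma \log(1/\sigma)$.
\end{proof}

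\subsection{A Bound for the Diameter}
The idea is that, near the end of a long convex body with mean curvature at most~$H_0$, one finds a set whose ratio of area to volume is at most about~$H_0$. This ratio is too small for the eigenvalue to be one.

\begin{Prp} \label{prpdiam}
For small~$\sigma$, one has~$\diam \Omega \leq 2 \cdot 10^6\, d^6$.
\end{Prp}
\begin{proof}
Let~$x_*$ be a maximum point of~$u$. We place the origin at a point of~$\overline{\Omega}$ of maximal distance~$L$ from~$x_*$ and rotate so that~$x_* = L e_1$. Then~$\Omega \subset \{x_1>0\}$. Setting
\[ \varepsilon := \frac{1}{100\, d^2} \qquad \text{and} \qquad \Lambda := \frac{3}{\varepsilon^2} \:, \]
we assume that~$L \geq \varepsilon^{-3}$ and derive a contradiction. The parameter~$\eta$ in~\eqref{Phiest} is at most~$C \sqrt{\sigma}$, so we may assume that~$2\eta \leq 1$.

The set~$G := \{ \Phi < \Phi_0 + 2 \eta\}$ is open and convex. It contains~$x_*$, because~$\Phi(x_*)=0$. By~\eqref{Phiest}, it contains the origin, the points of~$G \cap B_\Lambda$ have distance less than~$2 \eta$ from~$\Omega$, and~$\partial G \cap B_\Lambda$ does not meet~$\overline{\Omega}$. Hence, by Lemma~\ref{lemmaPhi}, $\partial G \cap B_\Lambda$ is a smooth hypersurface with mean curvature at most~$H_0$. We consider the convex set
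\[ E := G \cap \{\psi>0\} \qquad \text{with} \qquad \psi(x) := \frac{1}{\varepsilon} - x_1 - \varepsilon\, |x| \:. \]
On~$E \cap B_\Lambda$ we have~$x_1>-1$ and therefore~$|x| < 2 \varepsilon^{-2}$. Since~$E$ is convex and contains the origin, these bounds hold on all of~$E$. We denote the outer normal of~$E$ by~$N_E$ and decompose~$\partial E$ into~$\Gamma := \partial G \cap \{\psi>0\}$ and the remainder~$\Gamma' \subset \{\psi=0\}$.

We first bound the area of~$\partial E$ from above. Almost everywhere on~$\Gamma'$, one has~$N_E = -\nabla \psi/|\nabla \psi|$ and thus~$x \cdot N_E \geq 1/(2 \varepsilon)$. Since~$x \cdot N_E$ is non-negative on~$\partial E$ and has the integral~$d\, |E|$, it follows that
\begin{equation} \label{cut}
|\Gamma'| \leq 2 d \varepsilon\, |E| \:.
\end{equation}
Next, we introduce the vector field~$Y := (x-x_*)/L$. On~$\overline{E} \setminus \{0\}$,
\[ |Y + e_1| \leq 2 \varepsilon \:, \qquad |\nabla \psi + e_1| = \varepsilon \:, \qquad
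|\nabla \psi \cdot Y - 1| \leq 4 \varepsilon \:, \qquad 0 \leq \frac{\psi}{L} \leq 2 \varepsilon^2 \:. \]
Moreover, $Y \cdot N_E \geq 0$ on~$\Gamma$, because~$x_* \in G$. Consequently,
\[ \Div (\psi Y) \leq 1 + 2 d \varepsilon \quad \text{in~$E$}\:, \qquad
\Div_\Gamma (\psi Y) \geq 1 - 4 \varepsilon - 2\, Y \cdot N_E \quad \text{on~$\Gamma$}\:, \]
where~$\Div_\Gamma$ is the tangential divergence. The field~$\psi Y$ vanishes on~$\Gamma'$ and on the relative boundary of~$\Gamma$. Therefore, the divergence theorems on~$\Gamma$ and on~$E$ yield
\[ \int_\Gamma \Div_\Gamma (\psi Y) \leq H_0 \int_\Gamma \psi\; Y \cdot N_E = H_0 \int_E \Div (\psi Y) \leq (H_0 + 2 d \varepsilon)\, |E| \:. \]
Furthermore, by~\eqref{cut},
\[ \int_\Gamma Y \cdot N_E \leq \frac{d}{L}\, |E| + 2\, |\Gamma'| \leq 5 d \varepsilon\, |E| \:. \]
Combining these estimates gives~$(1-4 \varepsilon)\, |\partial E| \leq (H_0 + 14\, d \varepsilon)\, |E|$. Using~\eqref{ballest} and the value of~$\varepsilon$, we conclude that
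\begin{equation} \label{smallarea}
|\partial E| \leq \Big( 1 - \frac{1}{4d} \Big)\, |E| \:.
\end{equation}

For a bound in the opposite direction, we use the Lipschitz function
\[ \varphi(x) := \min \Big\{ 1,\: \sigma^{-1} \big( \dist(x, \R^d \setminus E) - 2 \eta \big)_+ \Big\} \:. \]
If~$\varphi(x)>0$, then~$x + B_{2 \eta} \subset E \subset \Omega + B_{2 \eta}$, and comparing support functions shows that~$x \in \overline{\Omega}$. Hence~$\varphi \in W^{1,p}_0(\Omega)$. Now~\eqref{rayleigh} and~(C2) give
\[ |E| - (2 \eta + \sigma)\, |\partial E| \leq \int_\Omega \varphi^p \leq \int_\Omega |\nabla \varphi|^p \leq \sigma^{-\sigma}\, |\partial E| \:. \]
Thus~$|E| \leq (1 + C \sqrt{\sigma})\, |\partial E|$. For small~$\sigma$, this contradicts~\eqref{smallarea}. Therefore~$\diam \Omega \leq 2L < 2 \varepsilon^{-3}$.
\end{proof}

\subsection{Star-Shapedness and a Poincar\'e Inequality}
\begin{Lemma} \label{lemmastar}
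Let~$\sigma$ be small, and let~$o \in \Omega$ be a point with~$\ell := \dist(o, \partial \Omega) \geq d^{-3}$. Then
\[ (y-o) \cdot N(y) \geq \frac{\ell}{2} \qquad \text{for all~$y \in \Sigma$} \:. \]
The set~$K$ is star-shaped with respect to~$o$, and every ray from~$o$ meets~$\Sigma$ exactly once.
\end{Lemma}
\begin{proof}
Applying~\eqref{support} to~$z = o + \ell\, \nu(y)$ gives~$(y-o) \cdot \nu(y) \geq \ell - \sigma$. By Lemma~\ref{lemmapoint} and Proposition~\ref{prpdiam}, replacing~$\nu$ by~$N$ changes the left side by at most~$C \sqrt{\sigma}$. This proves the inequality. By~\eqref{inner}, $o$ is an interior point of the compact set~$K$. The inequality shows that a ray from~$o$ can cross~$\Sigma = \partial K$ only transversely and outwards, and hence it does so exactly once.
\end{proof}

\begin{Lemma} \label{lemmapoincare}
For small~$\sigma$, the barycenter of the area measure of~$\Sigma$ lies in~$\Omega$ and has distance at least~$d^{-3}$ from~$\partial \Omega$. Moreover, every smooth function~$f$ on~$\Sigma$ with mean value~$\bar{f}$ satisfies
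\begin{equation} \label{poincare}
\int_\Sigma \big( f - \bar{f} \big)^2 \leq C \int_\Sigma |\nabla_\Sigma f|^2 \:.
\end{equation}
\end{Lemma}
\begin{proof}
If~$\Omega$ has width~$W$ in some direction, then integrating along lines in this direction gives~$\int u^p \leq W^p \int |\nabla u|^p$. Since the eigenvalue is one, $W \geq 1$. We place the origin at the centroid of~$\Omega$. By~(C1), its distance from~$\partial \Omega$ is at least~$1/(d+1)$. Hence Lemma~\ref{lemmastar} and~\eqref{inner} yield
\begin{equation} \label{sandwich}
y \cdot N \geq \frac{1}{2\,(d+1)} \quad \text{on~$\Sigma$}\:, \qquad \Omega' := \big( 1 - (d+1)\, \sigma \big)\, \Omega \;\subset\; K \;\subset\; \Omega \:.
\end{equation}
Integrating the first inequality gives~$|\Sigma| \leq 2d\,(d+1)\, |K|$.

Let~$o$ be the barycenter. For a unit vector~$\theta$, the affine function~$g(x) := \sup_{z \in \Omega} \theta \cdot (z - x)$ is non-negative on~$\Sigma$. Thus
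\[ g(o)\, |\Sigma| = \int_\Sigma g \geq -\int_\Sigma g\; \theta \cdot N = |K| \:. \]
Therefore~$g(o) \geq 1/(2d\,(d+1)) \geq d^{-3}$ for every~$\theta$, which is the first claim.

In order to prove~\eqref{poincare}, we extend~$f$ by~$\tilde{f}(ty) := f(y)$ for~$y \in \Sigma$ and~$t>0$. In these coordinates,
\begin{equation} \label{cone}
dx = t^n\; (y \cdot N)\; dt\, dA(y) \:,
\end{equation}
and~$|\nabla \tilde{f}(ty)| \leq |\nabla_\Sigma f(y)|\, |y| / (t\; y \cdot N)$. Since~$d \geq 3$, it follows that~$\tilde{f}$ is of class~$H^1$ on bounded sets and
\[ \int_K |\nabla \tilde{f}|^2 \leq C \int_\Sigma |\nabla_\Sigma f|^2 \:. \]
Let~$m$ be the mean value of~$\tilde{f}$ on~$\Omega'$. We use~\eqref{sandwich}, the homogeneity of~$\tilde{f}$, the inequality~$(1-(d+1) \sigma)^{-d} \leq 2$ and~(C3) to obtain
\[ \int_\Sigma (f-m)^2 \leq C \int_\Omega (\tilde{f}-m)^2 \leq C \int_{\Omega'} (\tilde{f}-m)^2 \leq C \int_K |\nabla \tilde{f}|^2 \:. \]
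Replacing~$m$ by~$\bar{f}$ does not increase the left side.
\end{proof}

\section{Rigidity} \label{secproof}
We assume that~$\sigma$ is small and place the origin at the barycenter of~$\Sigma$. By Proposition~\ref{prpdiam} and Lemmas~\ref{lemmastar} and~\ref{lemmapoincare}, the set~$K$ is star-shaped with respect to the origin, and
\begin{equation} \label{hbound}
h := \frac{x \cdot N}{\rho_0} \qquad \text{satisfies} \qquad \frac{1}{C} \leq h \leq C \quad \text{on~$\Sigma$}\:.
\end{equation}
We shall estimate the integral of~$h-1$ from both sides in terms of the
\[ \text{\em curvature deficit} \qquad \E := \int_\Sigma s \;\geq\; 0 \:. \]
In what follows, $\|\cdot\|$ is the norm of~$L^2(\Sigma)$. According to Lemma~\ref{lemmapoint},
\begin{equation} \label{delta}
\delta := \|N - \nu\| \leq \sqrt{\sigma \E} \:.
\end{equation}

\subsection{The Lower Bound from the Curvature}
\begin{Prp} \label{prplower}
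For small~$\sigma$,
\[ \|\zeta\|^2 + \|h-1\|^2 \leq C\, \E \qquad \text{and} \qquad \E \leq C \int_\Sigma (h-1) \:. \]
\end{Prp}
\begin{proof}
Since~$S \geq 0$ and~$\tr S \leq 1$, the right sides in Lemma~\ref{lemmamink} are~$O(\delta\, \|\zeta\|)$. Moreover, $\nu \cdot N = 1 - |N-\nu|^2/2$ and~$\rho_0 H = n - \rho_0\, s$. Hence~\eqref{M1} becomes
\begin{equation} \label{M1a}
n \int_\Sigma (h-1) = \rho_0 \int_\Sigma s\, h + O \big( \delta\, \|\zeta\| + \delta^2 \big) \:.
\end{equation}
Likewise, multiplying~\eqref{M2} by~$\rho_0$ and using~$0 \leq s \leq 1$, \eqref{hbound} and~\eqref{delta}, we obtain
\[ \int_\Sigma h\, \rho_0^2\, |S|^2 = \int_\Sigma \big( n^2 h - n\,(n-1) \big) + O \big( \E + \delta\, \|\zeta\| \big) \:. \]
Let~$\Pi := I - \nu \otimes \nu$. Then~$|\Pi - \rho_0 S|^2 = \rho_0^2\, |S|^2 - n + 2 \rho_0\, s$, and therefore
\begin{equation} \label{umbilic}
\int_\Sigma h\, |\Pi - \rho_0 S|^2 = n\,(n-1) \int_\Sigma (h-1) + O \big( \E + \delta\, \|\zeta\| \big) = O \big( \E + \delta\, \|\zeta\| \big) \:,
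\end{equation}
where the last step uses~\eqref{M1a}.

We now apply~\eqref{poincare} to the components of~$\zeta$. By~\eqref{dnu}, for a tangent vector~$X$,
\[ d\zeta(X) = (\Pi - \rho_0 S)\, X + \big( (\nu - N) \cdot X \big)\, \nu \:. \]
Both~$x$ and~$N$ have mean zero on~$\Sigma$, so that the mean value of~$\zeta$ is that of~$\rho_0\, (N-\nu)$. Hence~\eqref{umbilic}, \eqref{hbound} and~\eqref{delta} give
\[ \|\zeta\|^2 \leq C \big( \E + \delta\, \|\zeta\| + \delta^2 \big) \leq C \big( \E + \sqrt{\E}\, \|\zeta\| \big) \:, \]
and consequently~$\|\zeta\|^2 \leq C \E$. The bound for~$\|h-1\|$ follows from the identity
\[ h - 1 = \frac{\zeta \cdot N}{\rho_0} - \frac{|N-\nu|^2}{2} \:. \]
Finally, the error term in~\eqref{M1a} is now seen to be~$O(\sqrt{\sigma}\, \E)$, whereas the first term on the right is at least~$\E/C$. For small~$\sigma$, the error term can be absorbed.
\end{proof}

\subsection{The Upper Bound from the Eigenvalue}
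Following P\'olya and Szeg\H{o}~\cite{PS}, we transplant the radial profile to a function whose level sets are dilates of~$\Sigma$.

\begin{Prp} \label{prpupper}
For small~$\sigma$,
\[ \int_\Sigma (h-1) \leq C\, \sigma\, \|h-1\|^2 \:. \]
\end{Prp}
\begin{proof}
We define a Lipschitz function~$v$ on~$K$ by~$v(ty) := U(\rho_0 t)$ for~$y \in \Sigma$ and~$0 \leq t \leq 1$. Then~$|\nabla v(ty)| = |U'(\rho_0 t)|/h(y)$. We set
\[ c_1 := \rho_0^{-n} \int_0^{\rho_0} |U'|^p\, \rho^n\, d\rho \qquad \text{and} \qquad c_2 := r^\sigma\, U(\rho_0)^p \:. \]
Multiplying the equation for~$U$ by~$U$ and integrating over~$B_{\rho_0}$ shows that
\[ \rho_0^{-n} \int_0^{\rho_0} U^p\, \rho^n\, d\rho = c_1 + c_2 \:. \]
Therefore, evaluating Lemma~\ref{lemmapicone} in the coordinates~\eqref{cone} gives
\[ (c_1 + c_2) \int_\Sigma h \;\leq\; c_1 \int_\Sigma h^{-\sigma} + c_2\, |\Sigma| \:. \]
By Taylor's formula and~\eqref{hbound}, $h^{-\sigma} \leq 1 - \sigma\, (h-1) + C \sigma\, (h-1)^2$. It follows that
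\[ (p\, c_1 + c_2) \int_\Sigma (h-1) \leq C \sigma\, c_1\, \|h-1\|^2 \:. \]
Dividing by~$p\, c_1+c_2 \geq c_1>0$ yields the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thmmain}}
Suppose that~$\alpha_p(\Omega) \geq \alpha_p(B)$, so that~\eqref{assume} holds. Propositions~\ref{prplower} and~\ref{prpupper} combine to
\[ \E \leq C \int_\Sigma (h-1) \leq C \sigma\, \|h-1\|^2 \leq C \sigma\, \E \:. \]
We fix the absolute constant~$k$ so large that~$\sigma \leq d^{-k}$ implies~$C \sigma<1$ as well as the finitely many smallness conditions imposed earlier. Then~$\E=0$, and Proposition~\ref{prplower} gives~$\zeta = 0$. Hence~$K = \overline{B_{\rho_0}}$, and~$\nabla w = r x/\rho_0$ on the sphere~$\Sigma$. In particular, $u$ is constant on~$\Sigma$. Thus, for a suitable~$c>0$, the functions~$u$ and~$c\, U(|x|)$ have the same Cauchy data on~$\Sigma$.

Near~$\Sigma$, both functions are real analytic solutions of the same analytic elliptic equation. By the uniqueness part of the Cauchy--Kovalevskaya theorem, they agree in a neighborhood of~$\Sigma$. Their gradients do not vanish on the set~$(\Omega \cap B_R) \setminus K$, so both are real analytic there. This set is connected, because each of its points can be joined radially to a thin shell around~$K$. Hence the two functions agree on the whole set.

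At a boundary point of~$\Omega \cap B_R$, one of the two functions vanishes, and by continuity so does the other. Such a point therefore lies neither in~$\Omega$ nor in~$B_R$. Thus~$\Omega \cap B_R$ is open and relatively closed in each of these connected sets, and~$\Omega = B_R$.

We have shown that~$\alpha_p(\Omega)<\alpha_p(B)$ unless~$\Omega$ is a ball. \qed

\subsection{Remarks on the Scope of the Method}
The closeness of~$p$ to one was used for three purposes. First, it makes the critical slope~$r$ exponentially large, so that~$\nu$ is close to the normal of~$\Sigma$. Second, it lets the eigenvalue control the ratio of area to volume, which excludes elongated domains. Third, it makes the loss in the transplantation of Proposition~\ref{prpupper} smaller than the gain from the Minkowski formulas.

All constants in the proof are effective, but we have not tried to compute or optimize~$k$. The argument does not determine the largest interval~$(1,p_d)$ on which~\eqref{conj} holds in dimension~$d$. In particular, it does not decide the case of the Laplacian in~$\R^3$.

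\begin{thebibliography}{99}

\bibitem{AH}
W.~Allegretto and Y.X. Huang, \emph{A Picone's identity for the $p$-Laplacian and applications}, Nonlinear Anal. \textbf{32} (1998), 819--830.

\bibitem{Beb}
M.~Bebendorf, \emph{A note on the Poincar\'e inequality for convex domains}, Z. Anal. Anwendungen \textbf{22} (2003), 751--756.

\bibitem{BF}
T.~Bonnesen and W.~Fenchel, \emph{Theorie der konvexen K\"orper}, Springer, Berlin, 1934.

\bibitem{BL}
H.J. Brascamp and E.H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. \textbf{22} (1976), 366--389.

\bibitem{DB}
E.~DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{7} (1983), 827--850.

\bibitem{GM}
Gallo and Moraschi, proof of Lindqvist's conjecture in the plane; quoted here from~\cite[Section~1]{Squ}, where it is reference~6 (Theorems~1.1 and~3.3).

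\bibitem{Hsi}
C.-C. Hsiung, \emph{Some integral formulas for closed hypersurfaces}, Math. Scand. \textbf{2} (1954), 286--294.

\bibitem{KF}
B.~Kawohl and V.~Fridman, \emph{Isoperimetric estimates for the first eigenvalue of the $p$-Laplace operator and the Cheeger constant}, Comment. Math. Univ. Carolin. \textbf{44} (2003), 659--667.

\bibitem{Lin90}
P.~Lindqvist, \emph{On the equation $\Div(|\nabla u|^{p-2} \nabla u) + \lambda |u|^{p-2} u = 0$}, Proc. Amer. Math. Soc. \textbf{109} (1990), 157--164.

\bibitem{Lin94}
P.~Lindqvist, \emph{A note on the nonlinear Rayleigh quotient}, Analysis, Algebra, and Computers in Mathematical Research (Lule\aa, 1992), Lecture Notes in Pure and Appl. Math., vol. 156, Dekker, New York, 1994, pp.~223--231.

\bibitem{Mor}
C.B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I}, Amer. J. Math. \textbf{80} (1958), 198--218.

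\bibitem{PP}
K.~Pankrashkin and N.~Popoff, \emph{Mean curvature bounds and eigenvalues of Robin Laplacians}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 1947--1961.

\bibitem{PW}
L.E. Payne and H.F. Weinberger, \emph{An optimal Poincar\'e inequality for convex domains}, Arch. Rational Mech. Anal. \textbf{5} (1960), 286--292.

\bibitem{PS}
G.~P\'olya and G.~Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, Princeton, 1951.

\bibitem{Sak}
S.~Sakaguchi, \emph{Concavity properties of solutions to some degenerate quasilinear elliptic Dirichlet problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{14} (1987), 403--421.

\bibitem{Squ}
M.~Squassina, \emph{A local version of Lindqvist's conjecture}, arXiv:2612.48758.

\bibitem{Tol}
P.~Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984), 126--150.

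\end{thebibliography}

\end{document}
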